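# Extraordinary Hodge structures on abelian varieties of type IV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the general Hodge conjecture for all powers of certain simple abelian varieties of type IV which are not dominated by abelian varieties. There are examples in every dimension $\geq 6$, beginning with the Jacobian of a very general curve $y^3=f(x)$ with $\deg f=7$. We also prove the conjecture in coniveau one for all powers of the Prym variety of a very general cyclic cover of degree 3, 4 or 6, of any signature $(p,q)$ with $p>q\geq1$.

## 1. Introduction

Let $X$ be a smooth projective variety and $M\subset H^k(X,\mathbf Q)$ a Hodge substructure. The *level* of $M$ is the largest $|a-b|$ with $M^{a,b}\neq0$. If the level is $k-2c$, the Tate twist $M(c)$ is still effective, and the general Hodge conjecture [12] predicts that $M$ is supported in codimension $c$. We say that the conjecture holds *in coniveau one* for $X$ if every $M$ with $c\geq1$ is supported on a divisor.

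For an abelian variety $X$, the established method is to find $M(c)$ in the cohomology of a second abelian variety and to apply the usual Hodge conjecture to the product. When the first step is possible for every irreducible $M$, one says that $X$ is *dominated* by abelian varieties. Abdulali has proved this for large classes of abelian varieties ([1], [3], [4], [5]).

In [2] he found the limit of the method. Certain abelian varieties of type III, of dimension at least 12, carry a Hodge structure with an effective Tate twist which occurs in no abelian variety. He proposed such *extraordinary* Hodge structures as a test of the conjecture. Recent progress on the usual Hodge conjecture ([15], [17]) does not reach them, because what is missing is the second variety.

We show here that the conjecture passes this test for infinitely many families of type IV. Let $A$ be the Prym variety of a very general cyclic cover of curves of degree 3, 4 or 6. An imaginary quadratic field acts on $A$ with some signature $(p,q)$, and we assume $p>q\geq1$. We prove the general Hodge conjecture for all powers of $A$ when $p-q\leq3$, and for a series of covers with $p-q=4$. In coniveau one we prove it with no restriction on $p-q$ (Theorem 5.1).

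When $q\geq2$ and $p-q\geq2$, the cohomology of $A$ contains extraordinary Hodge structures (Theorem 6.1). The smallest example lies in $H^6$ of a simple sixfold, and there is an explicit example on a Jacobian of dimension 7 (Example 6.3). These results are unconditional. Assuming the usual Hodge conjecture for abelian varieties of CM-type, we obtain examples for every cyclotomic field of prime conductor $\geq 5$ (Theorem 7.1).

The proof reduces the conjecture to a statement about half twists of exterior powers, in the sense of van Geemen [10]. For cyclic covers of projective space, half twists were realized geometrically by van Geemen and Izadi [11]. The closest earlier work is that of Schoen ([22], [23]), from whom we take the Weil cycles and the use of cyclic covers of symmetric products along the fibers of the Abel–Jacobi map. Our additional step is to twist such a cover by an elliptic curve. At the first exterior power where Hodge theory predicts a new supporting divisor, the resulting elliptic fibration is uniruled, and its rational curves supply the divisor.

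We do not settle the conjecture for the general member of Abdulali's families of type III. Our results apply only to special members of them (Remark 6.4).

*Notation and conventions.* Varieties are over $\mathbf C$. Cohomology has complex coefficients unless others are indicated. We write $\mathrm{Hg}(X)$ for the group of complex points of the Hodge group of an abelian variety $X$. Its Lie algebra contains the operator $h$ which acts on $H^{a,b}$ as $a-b$. The level of an $\mathrm{Hg}(X)$-module is the largest absolute value of an eigenvalue of $h$.

## 2. Prym varieties and Hodge groups

**2.1. Algebraic maps.** A cohomology class is *algebraic* if it is a complex linear combination of cycle classes. A map $H^k(X)\to H^l(Y)$ is algebraic if it is induced by an algebraic class on $X\times Y$. Composites, tensor products, complex conjugates and Poincaré transposes of algebraic maps are algebraic. So are morphisms of Hodge structures between first cohomology groups of curves and abelian varieties.

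A cycle inducing a map $H^w(Z)\to H^{w+2c}(X)$ has dimension $\dim X-c$. The image of such a map is therefore supported in codimension $c$.

**Lemma 2.1.1.** *Let a finite group $\Gamma$ act faithfully on a smooth projective variety $P$, and let $\rho:Y\to P/\Gamma$ be a resolution. There are algebraic maps $H^k(P)\to H^k(Y)\to H^k(P)$, defined over $\mathbf Q$, such that on $H^k(P)^\Gamma=H^k(P/\Gamma)$ the first is $\rho^*$ and the composite is the identity.*

*Proof.* Resolve $P\dashrightarrow Y$ by a birational morphism $a:P'\to P$ and a morphism $b:P'\to Y$ of degree $|\Gamma|$. For an invariant class $\xi$ we have $a^*\xi=b^*\rho^*\xi$. Take the maps $|\Gamma|^{-1}b_*a^*$ and $a_*b^*$. ∎

**2.2. Cyclic covers.** Until §7, let $N\in\{3,4,6\}$. Let $\mu\subset\mathbf C^\times$ be the group of $N$-th roots of unity, and let $K=\mathbf Q(\mu)$.

Let $\widetilde C\to C$ be a connected Galois cover with group $\mu$ of a smooth projective curve of genus $g$. It is given by $y^N=f$, with $\zeta^*y=\zeta y$ for $\zeta\in\mu$. Write
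$$\operatorname{div}f=\sum_{i=1}^r a_ix_i+N\Delta,\qquad 0<a_i<N,\qquad s:=\frac1N\sum a_i=-\deg\Delta .$$
We call the $a_i$ the *exponents* of the cover.

Let $W\subset H^1(\widetilde C)$ be the eigenspace on which $\zeta^*=\zeta$. The *Prym variety* $A$ is the isogeny factor of the Jacobian of $\widetilde C$ with $H^1(A)=W\oplus\overline W$. We have $W^{0,1}=H^1(C,\mathcal O(\Delta))$, and the same description applies to $\overline W$ with exponents $N-a_i$. By Riemann–Roch,
$$q:=\dim W^{0,1}=g-1+s,\qquad p:=\dim W^{1,0}=g-1+r-s .$$
Inverting the action of $\mu$ interchanges $p$ and $q$. We assume throughout that $p>q\geq1$, so that $s\geq1$. Put $n=p+q=\dim A$ and $d=p-q$.

Let $E$ be the elliptic curve $\eta^2=\xi^3+1$ if $N=3,6$, and $\eta^2=\xi^3+\xi$ if $N=4$. Let $\mu$ act on it by $\zeta^*(\xi,\eta)=(\zeta^{-2}\xi,\zeta^{-3}\eta)$. Then $H^1(E)=\chi\oplus\bar\chi$, where $\chi=H^{1,0}(E)$ is the line on which $\zeta^*=\zeta$.

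*Example* 2.2.1. If $s=1$, then $q=g$ and $d=r-2\leq4$. Equality holds only when $N=6$ and all six exponents are 1. With $N=6$ and the $d+2$ exponents $1,\dots,1,5-d$, we obtain every signature with $q\geq 1$ and $1\leq d\leq4$.

*Example* 2.2.2. Let $\widetilde C$ be the curve $y^3=f(x)$, with $f$ a separable polynomial of degree 7, 8, 9 or 10. Then $A$ is its Jacobian, and the signature is $(4,2)$, $(5,2)$, $(5,2)$ or $(6,3)$ respectively.

**2.3. The Hodge group.** The polarization identifies $\overline W$ with $W^*$, so $\mathrm{Hg}(A)\subset\mathrm{GL}(W)$. We call the cover *full* if $\mathrm{Hg}(A)\supset\mathrm{SL}(W)$. Since $n\geq3$, the Prym variety of a full cover is simple, with endomorphism algebra $K$. For results related to the next proposition see [24].

**Proposition 2.3.1.** *A very general deformation of the cover is full.*

*Proof.* Consider a very general point of the space of equivariant deformations of $\widetilde C$, and let $\mathfrak h=\operatorname{Lie}\mathrm{Hg}(A)$. At such a point all Hodge tensors of $A$ remain Hodge under deformation. The Kodaira–Spencer operators annihilate them, and hence belong to $\mathfrak h$.

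The tangent space to the deformation space is dual to $H^0(\widetilde C,\Omega^{\otimes2})^\mu$. Evaluation at a point $x\in\widetilde C$, in a local coordinate, is thus a tangent vector. Its operator $\theta_x$ kills $W^{0,1}$ and maps $W^{1,0}$ to $W^{0,1}$. Up to a nonzero constant it satisfies
$$\int_{\widetilde C}\theta_x(\omega)\wedge\omega'=\omega(x)\,\omega'(x)$$
for holomorphic forms $\omega\in W$ and $\omega'\in\overline W$. Hence $\theta_x$ has rank at most one on $W$, with equality for almost all $x$. As $x$ runs over any infinite set, the images of the $\theta_x$ span $W^{0,1}$, and their common kernel is $W^{0,1}$.

Suppose $W=W_1\oplus W_2$ as an $\mathfrak h$-module. Each $\theta_x$ kills one summand, so we may assume that infinitely many kill $W_2$. Then $W_2\subset W^{0,1}\subset W_1$, and $W_2=0$. Since $\mathfrak h$ is reductive, $W$ is irreducible, and $\theta_x\in[\mathfrak h,\mathfrak h]$.

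An irreducible semisimple subalgebra of $\mathfrak{sl}(W)$ containing an operator of rank one is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ [13, Chapter 1]. In the second case $h$ would differ from an element of $\mathfrak{sp}(W)$ by a scalar. Its two eigenvalues would then have equal multiplicity, contrary to $p\neq q$. ∎

**2.4. Weil classes.** Schoen proved the following for an unramified cyclic cover, of any degree, of a curve of genus at least 2: the top exterior power of the eigenspace in $H^1$ of a faithful character consists of algebraic classes on the Prym variety ([22, Theorem 2.0 and Corollary 3.1]; see also [19]). We need a consequence for ramified covers.

**Lemma 2.4.1.** *The line $\bigwedge^nW\otimes\bar\chi^{\otimes d}\subset H^{2p}(A\times E^d)$ is algebraic.*

*Proof.* We remove the branch points by gluing. The exponents are nonzero modulo $N$ and have sum zero. So if any branch points remain, there are two of them, with exponents $a$ and $b$, say.

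If $a+b\equiv0$, glue these two points, and glue the fibers above them equivariantly. Otherwise attach at these points a possibly disconnected $\mu$-cover of $\mathbf P^1$ with the three exponents $-a,-b,a+b$. Either step lowers the number of branch points.

We arrive at an admissible cover of a stable curve with no branching at smooth points. It can be smoothed equivariantly to an unramified cover [6].

Every node of the covering curve has a nontrivial stabilizer, which preserves the two branches. Hence no faithful character of $\mu$ occurs in the homology of the dual graph, and the Prym varieties of the smoothing have good reduction. Each attached cover has a one-dimensional eigenspace, and so contributes an elliptic curve isogenous to $E$. The special fiber is therefore isogenous to $A\times E^{i+j}$, with eigenspace $W\oplus\chi^{\oplus i}\oplus\bar\chi^{\oplus j}$. Here $p+i=q+j$, because an unramified cover has balanced signature.

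Specializing Schoen's cycles shows that $\bigwedge^nW\otimes\chi^{\otimes i}\otimes\bar\chi^{\otimes j}$ is algebraic. Now contract $i$ pairs $\chi\otimes\bar\chi$ against the diagonal of $E^2$. ∎

## 3. An algebraic group and its representations

**3.1. The group.** From now on the cover is assumed full. Let $\mathcal A$ be the set of abelian varieties $A^i\times E^j$, and put
$$G=\{(\gamma,t)\in\mathrm{GL}(W)\times\mathrm{GL}(\chi)\mid\det\gamma=t^d\}.$$
By Lemma 2.4.1, $\mathrm{Hg}(A\times E)\subset G$. This subgroup contains $\mathrm{SL}(W)$ and surjects onto $\mathrm{Hg}(E)=\mathrm{GL}(\chi)$, so it equals $G$.

**Proposition 3.1.1.** *The usual Hodge conjecture holds for all members of $\mathcal A$. Hence a linear map between their cohomology groups is algebraic if and only if it is $G$-equivariant.*

*Proof.* Restriction to the diagonal maps $H^1(X)^{\otimes k}\subset H^k(X^k)$ onto $H^k(X)$. Since $G$ is reductive, it suffices to consider invariants in tensor products of copies of $W,\overline W,\chi,\bar\chi$.

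By the first fundamental theorem for $\mathrm{SL}(W)$, these are spanned by products of the invariants in
$$W\otimes\overline W,\qquad\chi\otimes\bar\chi,\qquad\textstyle\bigwedge^nW\otimes\bar\chi^{\otimes d},\qquad\bigwedge^n\overline W\otimes\chi^{\otimes d}.$$
The first two are combinations of divisor classes. The last two are algebraic by Lemma 2.4.1. ∎

**3.2. Fundamental representations.** For $1\leq k\leq n-1$ define
$$U_k=\begin{cases}\bigwedge^kW,&k\leq q,\\ \bigwedge^kW\otimes\bar\chi^{\otimes(k-q)},&q\leq k\leq p,\\ \bigwedge^kW\otimes\bar\chi^{\otimes d},&k\geq p,\end{cases}\qquad\qquad w_k=\min(k,\,q,\,n-k).$$
Then $U_k^*\cong U_{n-k}$. The Hodge types of $\bigwedge^kW$ are the $(a,k-a)$ with $\max(0,k-q)\leq a\leq\min(k,p)$. It follows that the extreme eigenvalues of $h$ on $U_k$ are $w_k$ and $-w_k$.

The *Cartan component* of a tensor product of irreducible modules is the submodule generated by the product of the highest weight vectors.

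**Lemma 3.2.1.** *Every irreducible $G$-module is the Cartan component of*
$$\chi^{\otimes m}\otimes\bigotimes_kU_k^{\otimes c_k}$$
*for some $m\in\mathbf Z$ and $c_k\geq0$. The extreme eigenvalues of $h$ on it are $m\pm\sum c_kw_k$, so its level is $|m|+\sum c_kw_k$.*

*Proof.* The $U_k$ restrict to the fundamental representations of $\mathrm{SL}(W)$, and the characters of $G$ are the powers of $\chi$. Choose a Borel subgroup for which $h$ is dominant. The extreme eigenvalues of $h$ are attained on the highest and lowest weights, and both weights are additive on Cartan components. ∎

**3.3. Niveau.** Let $V$ be an irreducible $G$-module. Its *niveau* $\nu(V)$ is the least $w$ for which there are $X,X'\in\mathcal A$, a smooth projective variety $Z$, and algebraic maps
$$H^k(X)\longrightarrow H^w(Z)\longrightarrow H^l(X')$$
whose composite is nonzero on a submodule isomorphic to $V$. The variety $Z$ need not be abelian.

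For an arbitrary module, let $\nu$ be the maximum over its irreducible constituents. A module occurring in $H^k(X)$, with $X\in\mathcal A$, has niveau at most $k$.

**Lemma 3.3.1.** (a) *Let $X\in\mathcal A$, and let $V\subset H^k(X)$ be irreducible, of niveau $w$. There are algebraic maps $H^k(X)\to H^w(Z)\to H^k(X)$ whose composite is the identity on $V$. In particular $k-w$ is even, and $V$ is supported in codimension $(k-w)/2$.*

(b) *We have $\nu(V^*)=\nu(V)$ and $\nu(V\otimes V')\leq\nu(V)+\nu(V')$.*

*Proof.* The composite in the definition is equivariant, so it is injective on a copy of $V$. Composing on both sides with suitable equivariant maps, which are algebraic by Proposition 3.1.1, gives (a).

The complex conjugate of a submodule $V\subset H^k(X)$ is isomorphic to $V^*$ by the polarization. This gives the equality in (b). For the inequality, take the tensor product of the maps in (a). ∎

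## 4. Cyclic covers of symmetric products

Let $\Gamma=\mu^k\rtimes\mathfrak S_k$ act on $\widetilde C^k$, and let $\Gamma_0$ be the kernel of the product homomorphism $\Gamma\to\mu$. Then $T_k=\widetilde C^k/\Gamma_0$ is a $\mu$-cover of the symmetric product $C^{(k)}$.

Classes of odd degree anticommute, so the $\mathfrak S_k$-invariants in $W^{\otimes k}\subset H^k(\widetilde C^k)$ form a copy of $\bigwedge^kW$. This subspace is fixed by $\Gamma_0$, and $\mu$ acts on it by $\zeta^*=\zeta$.

**Lemma 4.1.** *Let $k>g$, and let $D\in C^{(k)}$ be general. The part of $T_k$ lying over $|D|\cong\mathbf P^{k-g}$ is equivariantly birational to the cover*
$$u^N=L_1^{a_1}\cdots L_r^{a_r},\qquad\zeta^*u=\zeta u,$$
*where $L_i$ is the linear form defining the hyperplane of divisors which contain $x_i$.*

*Proof.* The function field of $T_k$ is generated over that of $C^{(k)}$ by $u=y(P_1)\cdots y(P_k)$. Its $N$-th power is the function $D'\mapsto f(D')$. For $D'=D+\operatorname{div}\varphi$, Weil reciprocity gives
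$$f(D')=f(D)\,\varphi(\operatorname{div}f)=f(D)\,\varphi(\Delta)^N\prod_i\varphi(x_i)^{a_i}.$$
Put $L_i(\varphi)=\varphi(x_i)$, and absorb the other factors into $u$. ∎

**Lemma 4.2.** *Let $\Phi$ be a nonzero form of degree $Ns$ on $\mathbf P^m$, where $1\leq s\leq m$, and let $S$ be the cover $u^N=\Phi$. Then $(S\times E)/\mu$ is uniruled.*

*Proof.* The functions $\xi'=u^2\xi$ and $\eta'=u^3\eta$ are invariant. They identify the quotient birationally with the Weierstrass fibration $\pi:Y\to\mathbf P^m$ given by
$$\eta'^2=\xi'^3+\Phi^{6/N}\quad(N=3,6),\qquad\eta'^2=\xi'^3+\Phi\,\xi'\quad(N=4).$$
The coefficients are sections of $\mathcal O(6s)$ and $\mathcal O(4s)$ respectively. By adjunction in the ambient $\mathbf P^2$-bundle,
$$\omega_Y=\pi^*\mathcal O(s-m-1).$$

The singular points of $Y$ are among the singular points of the singular fibers, so they have codimension at least 2. A general complete intersection curve in $Y$ avoids them and is not contracted by $\pi$. Since $s\leq m$, it has negative canonical degree.

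Thus a resolution of $Y$ has a curve of negative canonical degree through its general point. It is uniruled by the theorem of Miyaoka and Mori [16]. ∎

**Proposition 4.3.** *We have $\nu(U_{q+1})\leq q$.*

*Proof.* Take $k=q+1=g+s$. Let $Y$ be a resolution of
$$(T_k\times E)/\mu=(\widetilde C^k\times E)/\Gamma .$$
It has dimension $q+2$. By Lemma 4.1, and Lemma 4.2 with $m=s$, the general fiber of $Y\to\operatorname{Pic}^k(C)$ is uniruled. Hence $Y$ is uniruled.

Let $X=A^k\times E$. Regard $U=U_{q+1}=\bigwedge^kW\otimes\bar\chi$ as a subspace both of $H^{q+2}(X)$ and of $H^{q+2}(\widetilde C^k\times E)$. In the latter it is fixed by $\Gamma$. The inclusion $H^1(A)\to H^1(\widetilde C)$ is algebraic and has an algebraic retraction. Lemma 2.1.1 therefore gives algebraic maps
$$H^{q+2}(X)\xrightarrow{\ \alpha\ }H^{q+2}(Y)\xrightarrow{\ \beta\ }H^{q+2}(X)$$
such that $\beta\alpha$ is the identity on $U$.

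Every point of $Y$ lies on a rational curve, so $CH_0(Y)$ is supported on an ample divisor $D_2$. By Bloch and Srinivas [7, Proposition 1], a multiple of the diagonal of $Y$ is rationally equivalent to the sum of a cycle on $D_1\times Y$ and a cycle on $Y\times D_2$, for some divisor $D_1$.

Let $Z_i$ be a resolution of $D_i$. The identity of $H^{q+2}(Y)$ is then $\phi_1+\phi_2$, where $\phi_1$ factors through $H^q(Z_1)$ and $\phi_2$ factors through $H^{q+2}(Z_2)$, in both cases by algebraic maps.

If $\beta\phi_1\alpha$ is nonzero on $U$, we are done. Otherwise $\beta\phi_2\alpha$ is nonzero on $U$, and its transpose is nonzero on a copy of $U^*$. Since $\dim Z_2=q+1$, the transpose factors through $H^q(Z_2)$. Hence $\nu(U)=\nu(U^*)\leq q$. ∎

**Proposition 4.4.** *If $N=6$, $r=6$ and all exponents are 1, then $\nu(U_{q+2})\leq q$.*

*Proof.* Here $q=g$ and $p=g+4$. Take $k=g+2$, and let $\epsilon$ span $\bar\chi\otimes\bar\chi=H^{0,2}(E^2)$. We first construct cycles in the general fiber of $T_k\to\operatorname{Pic}^k(C)$, and then let the fiber vary.

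For general $D$ of degree $k$, subtracting three of the $x_i$ leaves a general divisor of degree $g-1$, which has no sections. Any three of the $L_i$ are therefore independent. The fiber is birational to the sextic
$$u^6=L_1\cdots L_6$$
in $\mathbf P^3$, whose singularities are rational double points. Let $S$ be its minimal resolution, and let $H$ be the eigenspace $\zeta^*=\zeta$ in the transcendental part of $H^2(S)$.

Restriction embeds $H$ in the second cohomology of a nontrivial local system of rank one on the complement of the six lines. This complement is affine, has abelian fundamental group, and has Euler characteristic 6. The local system thus has cohomology only in degree 2, and $\dim H\leq6$.

On the other hand, by adjunction the quadratic forms not involving $u$ give six independent holomorphic 2-forms in $H$. Hence $H$ is of type $(2,0)$.

It follows that the sum of $H\otimes\epsilon$ and its conjugate is a rational subspace of $H^4(S\times E^2)$ of type $(2,2)$. It is fixed by the diagonal action of $\mu$ on $S$ and the first copy of $E$. By Lemma 4.2, with $m=2$ and $s=1$, the quotient fourfold is uniruled. The usual Hodge conjecture holds for uniruled fourfolds [8], so by Lemma 2.1.1 this subspace is algebraic.

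For $0\neq\omega'\in H$, the class $\omega'\wedge\epsilon$ pairs nontrivially with its conjugate. There is consequently a surface $Z\subset S\times E^2$ with
$$\int_Z\omega'\wedge\epsilon\neq0.\tag{4.4.1}$$
Such a surface dominates $S$, so this conclusion passes to every smooth model of $S$.

Now let $T$ be a resolution of $T_k$, with its map $\rho:T\to\operatorname{Pic}^k(C)$ and fibers $S_t$. Since $k\leq p$, we may choose $0\neq\omega\in\bigwedge^kW^{1,0}$. It defines a holomorphic form of top degree on $T$. Let $\tau$ be a nonzero holomorphic $g$-form on $\operatorname{Pic}^k(C)$. Dividing $\omega$ by $\rho^*\tau$ gives, for general $t$, a nonzero holomorphic 2-form $\omega_t$ on $S_t$ with $\zeta^*\omega_t=\zeta\omega_t$. Apply (4.4.1) to $\omega_t$.

The relative Hilbert scheme has countably many components. Hence there is an irreducible family of surfaces $Z_b\subset S_{t(b)}\times E^2$, with base dominating $\operatorname{Pic}^k(C)$, for which the holomorphic function
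$$I(b)=\int_{Z_b}\omega_{t(b)}\wedge\epsilon$$
is not identically zero. Cut the base by general hyperplanes, compactify, and resolve. We may then assume that the base is an open subset of a smooth projective variety $B$ which is generically finite over $\operatorname{Pic}^k(C)$.

The closure of the family induces a map $H^{g+4}(T\times E^2)\to H^g(B)$. This map sends $\omega\wedge\epsilon$ to the holomorphic $g$-form which equals $\pm I\cdot t^*\tau$ on a dense open set. That form is nonzero.

Using Lemma 2.1.1 as before, we obtain an algebraic map $\alpha:H^{g+4}(A^k\times E^2)\to H^g(B)$, defined over $\mathbf Q$, and a vector $v\in U_{q+2}$ such that $\alpha v$ is a nonzero holomorphic form of top degree. Then
$$\langle\alpha^t\alpha v,\bar v\rangle=\pm\int_B\alpha v\wedge\overline{\alpha v}\neq0 .$$
So $\alpha^t\alpha$ is nonzero on $U_{q+2}$, and it factors through $H^g(B)$. ∎

## 5. Abelian varieties of type IV

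**Theorem 5.1.** *Let $A$ be the Prym variety of a cyclic cover of degree 3, 4 or 6, of signature $(p,q)$ with $p>q\geq1$. Assume that the cover is full, as is the case if it is very general. Let $X=A^i\times E^j$.*

(a) *If $p-q\leq3$, or if $s=1$, the general Hodge conjecture holds for $X$.*

(b) *In all cases it holds for $X$ in coniveau one.*

*Proof.* (a) We claim that $\nu(U_k)\leq w_k$ for all $k$. Since $U_k^*\cong U_{n-k}$, we may assume $k\leq n/2=q+d/2$. For $k\leq q$ the module $U_k$ occurs in $H^k(A)$. For $k=q+1$ the claim is Proposition 4.3. This exhausts the possibilities when $d\leq3$. By Example 2.2.1, the only further case with $s=1$ is that of Proposition 4.4.

By Lemmas 3.2.1 and 3.3.1(b), the niveau of every irreducible $G$-module is now at most its level. Let $M\subset H^k(X,\mathbf Q)$ have level $k-2c$. Then $M_{\mathbf C}$ is a sum of irreducible modules of niveau at most $k-2c$. By Lemma 3.3.1(a), $M$ is supported in codimension $c$.

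(b) Let $V\subset H^k(X)$ be irreducible, with no vectors of type $(k,0)$ or $(0,k)$. It suffices to show that $\nu(V)<k$. The module $V$ is a constituent of
$$W^{\otimes a}\otimes\overline W^{\otimes b}\otimes\chi^{\otimes e}\otimes\bar\chi^{\otimes e'},\qquad a+b+e+e'=k.$$
So $V\cong V_\lambda\otimes\chi^{\otimes e}\otimes\bar\chi^{\otimes e'}$, where $V_\lambda$ is the irreducible $\mathrm{GL}(W)$-module of highest weight $\lambda\in\mathbf Z^n$.

Let $\lambda^+$ and $\lambda^-$ be the partitions formed by the positive entries of $\lambda$ and of $-\lambda$. Then $|\lambda^+|\leq a$ and $|\lambda^-|\leq b$. Moreover $V_\lambda$ is contained in the product of Schur modules $S_{\lambda^+}W\otimes S_{\lambda^-}\overline W$. If either inequality is strict, then $\nu(V)<k$, so we assume both are equalities.

Let $l$ and $l'$ be the numbers of parts of $\lambda^+$ and $\lambda^-$. Splitting off the first columns shows that $V$ is a constituent of $P\otimes P'\otimes R$, where
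$$P=\textstyle\bigwedge^lW\otimes\chi^{\otimes e},\qquad P'=\bigwedge^{l'}\overline W\otimes\bar\chi^{\otimes e'},\qquad R=W^{\otimes(a-l)}\otimes\overline W^{\otimes(b-l')}.$$
If $l>p$, then $\bigwedge^lW\cong\bigwedge^{n-l}\overline W\otimes\chi^{\otimes d}$ has niveau at most $2p-l<l$, and we are done. The same applies if $l'>p$. Assume therefore that $l,l'\leq p$.

If $l\leq q$ and $e=0$, the lowest weight vector of $V$ has type $(0,k)$. Hence $l>q$ or $e>0$. In either case
$$\nu(P\otimes\bar\chi)\leq l+e-1 .$$
This is clear if $e>0$. If $l>q$, it follows from Proposition 4.3 and the inclusion $\bigwedge^lW\otimes\bar\chi\subset U_{q+1}\otimes W^{\otimes(l-q-1)}$.

In the same way, the absence of vectors of type $(k,0)$ gives $\nu(P'\otimes\chi)\leq l'+e'-1$. Since $P\otimes P'\cong(P\otimes\bar\chi)\otimes(P'\otimes\chi)$, we conclude that $\nu(V)\leq k-2$. ∎

The next statement is a form of the generalized Bloch conjecture for zero-cycles. The deduction follows the method of Vial [25].

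**Corollary 5.2.** *Let $X$ be as in Theorem 5.1, with any $p>q\geq1$. Let $\gamma\in CH^{\dim X}(X\times X)_{\mathbf Q}$, and suppose that $\gamma^*$ annihilates all holomorphic forms. Then $\gamma_*$ is nilpotent on $CH_0(X)_{\mathbf Q}$.*

*Proof.* The image of $\gamma^*$ in $H^k(X)$ has no vectors of type $(k,0)$ or $(0,k)$, so its constituents have niveau less than $k$. Equivariant projections onto them are algebraic. By Lemma 3.3.1(a), $\gamma^*$ is a sum of algebraic maps, each ending in a map $H^w(Z)\to H^k(X)$ with $w<k$.

Hence $\gamma$ is homologous to a cycle $\gamma'$ supported on $D\times X$, for some divisor $D$. Since $\gamma$ is rational, we may take $\gamma'$ rational. Now $\gamma'_*$ vanishes on zero-cycles, and $\gamma-\gamma'$ is nilpotent by Kimura's theorem for abelian varieties [14]. ∎

*Remark* 5.3. To extend Theorem 5.1(a) to all signatures, it would suffice to prove $\nu(U_k)\leq q$ for $q+2\leq k\leq n/2$. We have not been able to do this beyond Proposition 4.4.

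## 6. Extraordinary Hodge structures

We now show that Theorem 5.1 cannot be reached by domination. The argument is the unitary counterpart of that in [2, §5]. Its first step is a case of Satake's classification [21].

**Theorem 6.1.** *Let $A$ be the Prym variety of a full cover with $q\geq2$ and $d\geq2$. Let $1\leq c\leq d/2$ and $k=q+c$. Then $H^{2k}(A,\mathbf Q)$ contains an irreducible Hodge structure $M$ of level $2q$ such that none of the effective twists $M(1),\dots,M(c)$ occurs in the cohomology of an abelian variety. In particular, $A$ is not dominated by abelian varieties.*

*Proof.* The subspace $\bigwedge^kW\otimes\bigwedge^k\overline W$ of $H^{2k}(A)$ is defined over $\mathbf Q$. Let $M$ be its primitive part. Since $2k\leq n$, the module $M_{\mathbf C}$ is the Cartan component of $U_k\otimes U_{n-k}$. It has level $2q$ by Lemma 3.2.1. Its highest weight is
$$\lambda=(\underbrace{1,\dots,1}_{k},0,\dots,0,\underbrace{-1,\dots,-1}_{k}).$$

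Suppose that a Tate twist of $M$ occurs in $H^w(B,\mathbf Q)$, with $B$ an abelian variety. The reductive Lie algebra of $\mathrm{Hg}(A\times B)$ surjects onto that of $\mathrm{Hg}(A)$. It is therefore of the form $\mathfrak{sl}(W)\oplus\mathfrak g'$, where $\mathfrak g'$ acts on $W$ by scalars. Write $h=h_1+h'$ accordingly.

Let $V\otimes V'$ be an irreducible constituent of $H^1(B)$, with $V$ an $\mathfrak{sl}(W)$-module and $V'$ a $\mathfrak g'$-module. The eigenvalues of $h$ on it are $\pm1$, so those of $h_1$ on $V$ lie in an interval of length 2. In the notation of Lemma 3.2.1 this means $\sum c_jw_j\leq1$. As $q\geq2$, we have $w_j=1$ only for $j=1$ and $j=n-1$. So $V$ is trivial, or isomorphic to $W$ or $W^*$.

Every weight of $\mathfrak{sl}(W)$ on $H^w(B)$ is thus represented by a vector whose entries have absolute values summing to at most $w$. For any representative $\lambda+(t,\dots,t)$ of $\lambda$, that sum is at least $k(|t+1|+|t-1|)\geq2k$. Hence $w\geq2k$. ∎

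**Corollary 6.2.** *Let $q\geq2$ and $2\leq p-q\leq4$. There are simple abelian varieties with endomorphism algebra $\mathbf Q(\sqrt{-3})$ and signature $(p,q)$ which are not dominated by abelian varieties, and all of whose powers satisfy the general Hodge conjecture. In particular, such varieties exist in every dimension $\geq6$.*

*Proof.* Combine Example 2.2.1, Proposition 2.3.1, and Theorems 5.1 and 6.1. ∎

*Example* 6.3. Theorems 5.1(a) and 6.1 also apply to the very general Jacobians of Example 2.2.2. For $\deg f=7$ the Jacobian has dimension 6, and $M\subset H^6(A,\mathbf Q)$ has Hodge numbers $(0,10,40,75,40,10,0)$.

For an explicit case, take the curve
$$y^3=x^9-x-1 .$$
The polynomial has Galois group $\mathfrak S_9$ [18]. By Zarhin's theorem [26], the endomorphism ring of the Jacobian is then $\mathbf Z[e^{2\pi i/3}]$. Ribet [20, Theorem 3] showed that an abelian variety whose endomorphism algebra is an imaginary quadratic field, acting with coprime multiplicities, has the whole unitary group as its Hodge group. The multiplicities here are 5 and 2, so the cover is full.

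This Jacobian is therefore not dominated by abelian varieties, and the general Hodge conjecture holds for all its powers.

*Remark* 6.4. Let $n\geq6$ be even, and let $D$ be a definite quaternion algebra over $\mathbf Q$ containing $K$. Then $D\otimes_KH_1(A,\mathbf Q)$ is the homology of an abelian variety isogenous to $A^2$. Its skewhermitian form is diagonal with purely imaginary entries in $K$, so it has square discriminant [2, Example 3.1.1].

This variety thus belongs to one of the families of [2, §5]. Abdulali's Hodge structure specializes to a substructure of $H^n(A^2,\mathbf Q)$ without $(n,0)$-part. By Theorem 5.1(b), that substructure is supported on a divisor. Our argument does not extend to the general member of the family.

## 7. Other cyclotomic fields

Let $N\geq5$ now be a prime, and let $a,b,c$ be positive integers with sum $N$. Let $F\to\mathbf P^1$ be the $\mu$-cover with exponents $a,b,c$. Its Jacobian $J$ is of CM-type.

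Let $d\in\{2,3\}$. Let $\widetilde C\to C$ be a very general $\mu$-cover of a curve of genus $g$ with $3d$ branch points, whose exponents are $a,b,c$, each repeated $d$ times. Let $A$ be the complement of the Jacobian of $C$ in that of $\widetilde C$.

A proof of the hypothesis of the next theorem has been announced in [17].

**Theorem 7.1.** *Assume the usual Hodge conjecture for abelian varieties of CM-type. Then the general Hodge conjecture holds for all $A^i\times J^j$. If $g+d\geq3$, then $A$ is not dominated by abelian varieties.*

*Proof.* For $\sigma\in(\mathbf Z/N)^\times$, let $W_\sigma\subset H^1(\widetilde C)$ and $\chi_\sigma\subset H^1(F)$ be the eigenspaces on which $\zeta^*=\zeta^\sigma$. Let $\Sigma$ be the set of $\sigma$ for which the line $\chi_\sigma$ has type $(1,0)$. By the formulas of §2.2, every $W_\sigma$ with $\sigma\in\Sigma$ has signature
$$(p,q)=(g-1+2d,\ g-1+d).$$
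For all $\sigma$, define $U_{k,\sigma}$ as in §3.2, with $W_\sigma$ and $\chi_{-\sigma}$ in place of $W$ and $\bar\chi$. The extreme eigenvalues of $h$ on it are $\pm w_k$.

We first show that the Hodge group of $A\times J$ contains $\prod_{\sigma\in\Sigma}\mathrm{SL}(W_\sigma)$. By the proof of Proposition 2.3.1, its derived Lie algebra surjects onto each $\mathfrak{sl}(W_\sigma)$. By Goursat's lemma it suffices to exclude that its image in a product of two factors, indexed by $\sigma\neq\sigma'$ in $\Sigma$, is the graph of an isomorphism.

Monodromy normalizes the Hodge group, so it would preserve this graph. The Dehn twist about two branch points of exponent $a$ acts on $W_\sigma$ as a complex reflection with eigenvalue $\zeta^{2a\sigma}$, for a fixed primitive root $\zeta$ [9, §9]. Comparing eigenvalues in the adjoint representations gives $\sigma'=\pm\sigma$, which is impossible.

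Next, glue to $\widetilde C$ a total of $d$ copies of $F$ with the inverse action. The proof of Lemma 2.4.1 shows that each $\bigwedge^nW_\sigma\otimes\chi_{-\sigma}^{\otimes d}$ is algebraic. By the first fundamental theorem, the tensors invariant under $\prod\mathrm{SL}(W_\sigma)$ are then spanned by images, under algebraic maps, of the cohomology of powers of $J$. Our hypothesis therefore gives the usual Hodge conjecture for all $A^i\times J^j$. So niveau is defined for $\mathrm{Hg}(A\times J)$-modules, and Lemma 3.3.1 holds.

We now replace Lemma 4.2. Take $k=q+1=g+d$. Over $|D|\cong\mathbf P^d$, Lemma 4.1 describes $T_k$ as $u^N=\Phi_1^a\Phi_2^b\Phi_3^c$, with each $\Phi_i$ of degree $d$. The curve $F$ is the cover $v^N=t_1^at_2^bt_3^c$ of the line $t_1+t_2+t_3=0$. With $z_i=t_i/\Phi_i$, the corresponding fiber of $(T_k\times F)/\mu$ becomes
$$(v/u)^N=z_1^az_2^bz_3^c,\qquad z_1\Phi_1+z_2\Phi_2+z_3\Phi_3=0 .$$
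This is a family of hypersurfaces of degree $d$ in $\mathbf P^d$, over a cover of the $z$-plane. It is uniruled. The proof of Proposition 4.3 gives $\nu(U_{q+1,\sigma})\leq q$. As $d\leq3$, we obtain $\nu(U_{k,\sigma})\leq w_k$ for all $k$ and $\sigma$.

Finally, let $M$ be a Hodge substructure of the cohomology of $A^i\times J^j$, and let $V\subset M_{\mathbf C}$ be irreducible. Then $V$ is the Cartan component of a product of modules $U_{k,\sigma}$ and a character $\psi$ of $\mathrm{Hg}(J)$. Let $w$ be the sum of the corresponding $w_k$, and let $e$ be the largest level of a Galois conjugate of $\psi$. All Galois conjugates of $V$ lie in $M_{\mathbf C}$, so $M$ has level at least $w+e$.

Every effective Hodge structure of CM-type occurs in the cohomology of an abelian variety of CM-type [3, Theorem 3]. With our hypothesis, this gives $\nu(\psi)\leq e$. Hence $\nu(V)\leq w+e$, and the general Hodge conjecture follows from Lemma 3.3.1(a).

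If $g+d\geq3$, then $q\geq2$. The proof of Theorem 6.1 then applies to the smallest Hodge structure containing the Cartan component of $\bigwedge^{q+1}W_1\otimes\bigwedge^{q+1}W_{-1}$. ∎
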